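\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\vac}{|0\rangle\langle0|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Limiting states of a leaky photon cavity]{Limiting states of a leaky photon cavity pumped by an arbitrary atomic beam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 82C10; Secondary 81S22, 47D06.}
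\keywords{Repeated interactions, one-atom maser, correlated beam, fidelity, rate of relaxation.}

\begin{abstract}
We study a one-mode cavity with leaking rate $\sigma_-$ and environmental pumping rate $\sigma_+$, which is crossed by atoms one at a time. For $\sigma_->\sigma_+$, Nachtergaele, Vershynina and Zagrebnov found its limiting state in an exactly soluble case, that of independent two-level atoms on which the field does not act. We allow atoms of any dimension, any bounded dipole coupling, any correlations in the beam and any initial state. We prove that the cavity always forgets its initial state. For finite initial energy it does so at an explicit exponential rate, which is uniform in the beam. In particular, every stationary beam produces a unique limiting regime, for the Jaynes--Cummings and Rabi interactions of any strength and at any temperature, including zero. The range $\sigma_->\sigma_+$ cannot be enlarged, and the dependence of our rate on the coupling is optimal up to a constant in the exponent. The main tool is a lower bound, with sharp constant, on the fidelity of two evolving states.
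\end{abstract}

\maketitle
\tableofcontents

\section{Model and Results}

\subsection{The Model}\label{S-model}

The cavity $\cC$ is a harmonic oscillator of frequency $\epsilon$. We denote its Hilbert space by $\cH_\cC$, its creation and annihilation operators by $b^*$ and $b$, and the eigenvectors of $\hat N=b^*b$ by $|n\rangle$, $n\geq0$. The $k$-th atom of the beam has a separable Hilbert space $\fh_k$ and occupies the cavity during $[t_{k-1},t_k)$, where
\[
0=t_0<t_1<t_2<\dots\to\infty\ ,\qquad t_k-t_{k-1}\leq\tau\ .
\]
Omitting tensor products with the identity, we take the Hamiltonian
\begin{equation}\label{Ham}
H(t)=\epsilon\, b^*b+h(t)+b^*\,V(t)+b\,V(t)^*\ ,\qquad \|V(t)\|\leq v\ .
\end{equation}
For $t\in[t_{k-1},t_k)$, the operators $h(t)=h(t)^*$ and $V(t)$ are bounded and act on $\fh_k$. They are piecewise norm-continuous in $t$, with finitely many jumps on each bounded interval. Nothing else is assumed about them.

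The open cavity evolves according to the Kossakowski--Lindblad generator
\begin{equation}\label{Gen}
L(t)\varrho=-i[H(t),\varrho]+\sigma_-\cD_b(\varrho)+\sigma_+\cD_{b^*}(\varrho)\ ,\qquad
\cD_a(\varrho):=a\varrho a^*-\tfrac12\{a^*a,\varrho\}\ ,
\end{equation}
where $\sigma_\pm\geq0$. The corresponding propagator is described in Lemma \ref{L-prop}.

An \textit{initial state} is a family $\varrho=(\varrho^{(n)})_{n\geq0}$ of density matrices on $\cH_\cC\otimes\fh_1\otimes\dots\otimes\fh_n$ which is consistent under partial traces. Its \textit{beam state} is the family $\omega=(\omega^{(n)})$ with $\omega^{(n)}=\Tr_\cC\varrho^{(n)}$. The atoms may thus be entangled with each other and with the cavity. Each atom is described as it is on entering the cavity, so its free motion outside does not appear in (\ref{Ham}). The \textit{cavity state} $\rho_\cC(t)$ is obtained by evolving $\varrho^{(n)}$, for any $n$ with $t_n\geq t$, and tracing out the atoms. We write $N(\varrho)\in[0,\infty]$ for the mean photon number in a state $\varrho$.

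We call the model \textit{tuned} if $t_k=k\tau$, all $\fh_k$ are copies of one space, and $h$ and $V$ are $\tau$-periodic under this identification. In that case let $S\omega$ be the beam state obtained from $\omega$ by discarding the first atom and renumbering the others. The beam is \textit{stationary} if $S\omega=\omega$.

\begin{remark}\label{R-examples}
Let $\fh_k=\mathbb C^2$ and $h=E\eta_k$, where $\eta_k$ projects on the excited level. Then $V=\lambda\eta_k$, $\lambda\in\mathbb R$, gives the \textit{rigid atoms} of \cite{NVZ}. The choices $V=\lambda\sigma_k^-$ and $V=\lambda\sigma_k^x$ give the Jaynes--Cummings and the Rabi interactions. Periods during which the cavity is empty are described by fictitious atoms with $V=0$, so the distances between the real atoms can be arbitrarily large and irregular.
\end{remark}

\subsection{Limiting State of the Open Cavity}

Our starting point is the theorem of Nachtergaele, Vershynina and Zagrebnov \cite[Theorem 1.6]{NVZ}. It concerns a tuned beam of rigid atoms, each excited independently with probability $p$, and a gauge-invariant initial cavity state uncorrelated with the beam. For $\sigma_->\sigma_+$ it gives a trace-norm limit of the cavity state which is independent of the initial one, together with its characteristic functional. The proof computes the evolution of the Weyl operators, which is possible because the $\eta_k$ are conserved. Irregular distances between the atoms, correlated beams and the Jaynes--Cummings interaction are listed there as further problems.

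Related results are surveyed in \cite{BJM14}. For the ideal cavity, $\sigma_\pm=0$, with Jaynes--Cummings coupling and independent thermal atoms, relaxation was proved under a non-resonance condition in \cite{BP,Br}, and it is not exponential. Losses were included in \cite{BJM10} for a finite-dimensional small system, and in \cite{TZ} for a soluble model in which the atoms are oscillators (this unbounded coupling is not of the form (\ref{Ham})). For the damped Jaynes--Cummings cavity, loss of memory in the spirit of \cite{KW} was shown in \cite{DBF} by interrupting the beam for a long time. Wolff, Malz and Trivedi \cite{WMT} have recently characterised the finite-dimensional dissipators which are exponentially contractive under every Hamiltonian. Their criterion is that the jump operators have no two orthogonal invariant subspaces. It fails in the presence of undamped atoms, and their general rates deteriorate with the dimension.

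Except in Theorem \ref{T-opt}(a) and Lemmas \ref{L-prop} and \ref{L-photon}, we assume that $\sigma_->\sigma_+\geq0$. We put
\begin{equation}\label{const1}
\gamma:=\sigma_--\sigma_+\ ,\qquad \mu:=\frac\gamma2+i\epsilon\ ,\qquad
\nu:=\frac{\sigma_-+\sigma_+}{\sigma_--\sigma_+}\ ,\qquad
\kappa:=\frac{8v^2}{\sigma_-^2-\sigma_+^2}\ ,
\end{equation}
\begin{equation}\label{const2}
N_*:=\nu\Big(1+\frac\kappa2\Big)\ ,\qquad
\tau_*:=\frac2\gamma\ln\big(72(2+\kappa)\big)\ ,\qquad
\Gamma:=\frac{e^{-2\kappa}}{8(\tau+\tau_*)}\ .
\end{equation}
Our first result requires neither tuning nor stationarity.

\begin{theorem}\label{T-forget}
Let $\varrho$ and $\varrho'$ be any two initial states with the same beam state. Then $\|\rho_\cC(t)-\rho'_\cC(t)\|_1\to0$ as $t\to\infty$. If $N_0\geq\max\{N(\varrho),N(\varrho'),N_*\}$ is finite, then
\begin{equation}\label{forget}
\|\rho_\cC(t)-\rho'_\cC(t)\|_1\leq3\,(N_0/N_*)^{2\Gamma/\gamma}\,e^{-\Gamma t}\ ,\qquad t\geq0\ .
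\end{equation}
\end{theorem}

The bound does not depend on the beam state, on the dimension of the atoms or on $h$. It depends on $V$ and on the times $t_k$ only through $v$ and $\tau$.

\begin{theorem}\label{T-limit}
Let the model be tuned and let $\omega$ be a stationary beam state. There is a continuous $\tau$-periodic family $\rho_\omega(t)$ of density matrices on $\cH_\cC$, with $N(\rho_\omega(t))\leq N_*$, which has the following properties.
\begin{itemize}
\item[(a)] For every initial state $\varrho$ with beam state $\omega$,
\begin{equation}\label{limit}
\lim_{t\to\infty}\|\rho_\cC(t)-\rho_\omega(t)\|_1=0\ .
\end{equation}
If $N_0\geq\max\{N(\varrho),N_*\}$ is finite, this norm is bounded by the right-hand side of {\rm(\ref{forget})}.
\item[(b)] The limit {\rm(\ref{limit})} also holds for every initial state whose beam state $\tilde\omega$ satisfies $\lim_{m\to\infty}\|(S^m\tilde\omega)^{(n)}-\omega^{(n)}\|_1=0$ for all $n$.
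\item[(c)] If $\omega$ is a product state, then $\rho_\omega(0)$ is the only density matrix invariant under the one-step map $\cL:\rho_\cC\mapsto\rho_\cC(\tau)$ defined by the initial states $\rho_\cC\otimes\omega$.
\end{itemize}
\end{theorem}

No mixing property of $\omega$ is needed. In particular, all finitely correlated states \cite{FNW} are allowed. There is no smallness or non-resonance condition either.

Both theorems rest on an inequality for the fidelity $F(\rho,\rho'):=\|\rho^{1/2}\rho'^{1/2}\|_1$, see Appendix A.2. Let $L_0$ be the generator (\ref{Gen}) with $h=V=0$, and let $\Lambda_s=e^{sL_0}$. This semigroup acts on the cavity alone.

\begin{theorem}\label{T-fid}
Let $\cH_\cA$ and $\cH_\cR$ be separable, and let $h(t)$ and $V(t)$ in {\rm(\ref{Ham})} act on $\cH_\cA$. Let $\varrho(t)$ and $\varrho'(t)$ be the evolutions of two density matrices on $\cH_\cC\otimes\cH_\cA\otimes\cH_\cR$, and put $\rho(t)=\Tr_\cA\varrho(t)$, $\rho'(t)=\Tr_\cA\varrho'(t)$. Then
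\begin{equation}\label{fid}
F\big(\rho(t),\rho'(t)\big)\geq\exp\big\{-\kappa(1-e^{-\gamma t/2})\big\}\,F\big(\Lambda_{t/2}\rho(0),\Lambda_{t/2}\rho'(0)\big)\ ,\qquad t\geq0\ .
\end{equation}
For all $v>0$ and $\sigma_->\sigma_+\geq0$, this statement becomes false if $\kappa$ is replaced by a smaller number.
\end{theorem}

Thus the atoms can be eliminated, whatever they do, at the price of half of the damping and a factor $e^{-\kappa}$. The inequality is an analogue of Wang's dimension-free Harnack inequality for diffusions \cite{Wa}, from which we take the idea of interpolating along the semigroup. We combine it with Alberti's variational formula for the fidelity \cite{Al}. The passage from (\ref{fid}) to (\ref{forget}) is modelled on Harris' theorem for Markov chains, see \cite{HM}.

The next theorem shows that neither the range of $\sigma_\pm$ nor the exponential smallness of $\Gamma$ in $\kappa$ comes from the method.

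\begin{theorem}\label{T-opt}
{\rm(a)} Let $\sigma_+>\sigma_-\geq0$. For every Hamiltonian {\rm(\ref{Ham})} and every initial state, $\langle n|\rho_\cC(t)|n\rangle\to0$ as $t\to\infty$ for all $n$. Hence $\rho_\cC(t)$ has no trace-norm limit point.

{\rm(b)} Let $\sigma_+=0$ and fix $\gamma$, $\tau$ and $\epsilon$. Put $x_\tau=\tanh(\gamma\tau/4)$ and let
\[
0<c<4\big(x_\tau-\ln(1+x_\tau)\big)\ .
\]
For every sufficiently large $v$ there are a tuned model with $\|V(t)\|\leq v$, whose atoms have two levels and all enter in the same pure state, and two coherent initial cavity states with photon number at most $N_*$, such that
\begin{equation}\label{slow}
\|\rho_\cC(n\tau)-\rho'_\cC(n\tau)\|_1\geq\exp\{-n\,e^{-c\kappa}\}\ ,\qquad n\geq0\ .
\end{equation}
\end{theorem}

\begin{remark}\label{R-gap}
For $\sigma_+=\sigma_-$, Theorem \ref{T-limit} fails already when $V=0$: the evolution is then unitary, or else it sends the characteristic functional to zero away from the origin. By (b), at zero temperature the logarithm of the longest relaxation time is of exact order $v^2$ as $v\to\infty$, for every $\tau$. Since $x_\tau\to1$ as $\tau\to\infty$, the factor $2$ in the exponent of $\Gamma$ cannot be replaced, for all $\tau$, by a number below $4(1-\ln2)\approx1.227$. We have not determined the best factor.
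\end{remark}

\subsection{The Case of Rigid Atoms}

For the interaction of \cite{NVZ} we obtain the optimal rate and an explicit limit for every stationary beam. Let $W(\zeta)=\exp\{i(\bar\zeta b+\zeta b^*)/\sqrt2\}$ be the Weyl operators. The joint distribution of the commuting projections $\eta_k$ in a stationary state $\omega$ extends to a stationary $\{0,1\}$-valued process $(\xi_k)_{k\in\mathbb Z}$. Put $\xi(u)=\xi_k$ for $u\in[(k-1)\tau,k\tau)$, and
\begin{equation}\label{Zt}
Z_t:=-i\lambda\int_{-\infty}^te^{-\mu(t-u)}\xi(u)\,du\ .
\end{equation}

\begin{theorem}\label{T-rigid}
Consider the tuned model of rigid atoms, with $v=|\lambda|>0$, and let $\omega$ be stationary. Then
\begin{equation}\label{functional}
\Tr\big(\rho_\omega(t)W(\zeta)\big)=e^{-\nu|\zeta|^2/4}\ \mathbb E\,e^{i\sqrt2\Re(\bar\zeta Z_t)}\ .
\end{equation}
For every initial state $\varrho$ with beam state $\omega$,
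\begin{equation}\label{rigid-rate}
\|\rho_\cC(t)-\rho_\omega(t)\|_1\leq4\,(N(\varrho)+N_*)^{1/2}\,e^{-\gamma t/2}\ ,
\end{equation}
and for no $\omega$ can the rate $\gamma/2$ be increased. If the $\xi_k$ are independent with mean $p\in(0,1)$, then $\rho_\omega(t)$ is not constant in $t$.
\end{theorem}

For independent $\xi_k$ and $t=0$, the expectation in (\ref{functional}) factorises into the infinite product of \cite[Theorem 1.6]{NVZ}. The last assertion shows that the limit $t\to\infty$ in that theorem must be read along $t=n\tau$, as it is in its proof.

Section \ref{S-dyn} contains estimates on the photon number and on the semigroup $\Lambda_s$. Theorem \ref{T-fid} is proved in Section \ref{S-fid}, Theorems \ref{T-forget}, \ref{T-limit} and \ref{T-rigid} in Section \ref{S-lim}, and Theorem \ref{T-opt} in Section \ref{S-opt}. Section \ref{S-CR} discusses what remains open. The Appendix constructs the propagator and gives the facts about the fidelity that we use.

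\section{Irreversible Dynamics: Photon Number and Free Damping}\label{S-dyn}

Let $\mathfrak k$ be a separable Hilbert space on which $h(t)$ and $V(t)$ act. We call a density matrix on $\cH_\cC\otimes\mathfrak k$ \textit{smooth} if all moments of $\hat N$ are finite in it. Finite linear combinations of such density matrices are also called smooth. If a smooth density matrix is written as $xx^*$, then $\hat N^kx$ is Hilbert--Schmidt for all $k$. Products such as $b\,xx^*b^*=(bx)(bx)^*$ are therefore trace-class.

Let $P_M$ be the projection on $\{\hat N\leq M\}$. By a \textit{channel} we mean a completely positive trace-preserving map. To pass from smooth states to general ones we use the channel
\[
\cK_M\varrho:=P_M\varrho P_M+\vac\otimes\Tr_\cC\big((1-P_M)\varrho\big)\ .
\]
It acts on the cavity alone, produces smooth states and does not increase $N(\varrho)$. Since $\varrho-P_M\varrho P_M=(1-P_M)\varrho+P_M\varrho(1-P_M)$, the Cauchy--Schwarz inequality gives
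\begin{equation}\label{trunc}
\|\cK_M\varrho-\varrho\|_1\leq3\big(\Tr(1-P_M)\varrho\big)^{1/2}\ .
\end{equation}
The right-hand side depends only on the cavity marginal, and it vanishes as $M\to\infty$.

\begin{lemma}\label{L-prop}
Let $\sigma_\pm\geq0$ be arbitrary. There are channels $T_{t,s}$, $s\leq t$, strongly continuous in $t$, with $T_{t,u}T_{u,s}=T_{t,s}$ and the following property. For a smooth density matrix $\varrho$, the function $\varrho(t)=T_{t,s}\varrho$ is the unique solution of $\dot\varrho(t)=L(t)\varrho(t)$, $\varrho(s)=\varrho$, among the continuous, piecewise $C^1$ families of density matrices whose moments of $\hat N$ are locally bounded. If $h$ and $V$ act trivially on a tensor factor of $\mathfrak k$ during $[s,t)$, then so does $T_{t,s}$.
\end{lemma}

The proof is given in Appendix A.1.

\begin{lemma}\label{L-photon}
Let $\sigma_\pm\geq0$, let $\varrho(t)$ be a smooth solution, and put $p_n=\Tr(\varrho(t)|n\rangle\langle n|)$. Then $\dot p_n=J_{n-1}-J_n$, where $J_{-1}=0$ and
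\begin{equation}\label{current}
J_n=(n+1)(\sigma_+p_n-\sigma_-p_{n+1})+j_n\ ,\qquad|j_n|\leq2v\sqrt{(n+1)p_np_{n+1}}\ .
\end{equation}
If $\sigma_->\sigma_+$, then every density matrix $\varrho$ satisfies
\begin{equation}\label{Lyap}
N(T_{t,s}\varrho)\leq e^{-\gamma(t-s)/2}N(\varrho)+N_*\ .
\end{equation}
\end{lemma}

\begin{proof}
Put $J_n=-\frac d{dt}\Tr(P_n\varrho(t))$. The two dissipators give the first term in (\ref{current}). Since $[b^*,P_n]=\sqrt{n+1}\,|n+1\rangle\langle n|$, the Hamiltonian gives
\[
j_n=2\sqrt{n+1}\,\Im\Tr\big(\varrho(t)\,|n+1\rangle\langle n|\otimes V(t)\big)\ .
\]
The bound on $j_n$ is the Cauchy--Schwarz inequality for the state $\varrho(t)$. For $N=N(\varrho(t))$ we obtain
\[
\dot N=\sum_{n\geq0}J_n\leq-\gamma N+\sigma_++2v\sqrt N\leq-\frac\gamma2N+\sigma_++\frac{2v^2}\gamma\ .
\]
As $2\sigma_+/\gamma+4v^2/\gamma^2=N_*-1$, this proves (\ref{Lyap}) for smooth $\varrho$. In general we apply the result to $\cK_M\varrho$ and use the lower semicontinuity of $N(\cdot)$.
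\end{proof}

The free semigroup is determined by the action of its adjoint on the Weyl operators \cite[Appendix A.3]{NVZ}:
\begin{equation}\label{free}
\Lambda_s^*(W(\zeta))=\exp\{-\nu(1-e^{-\gamma s})|\zeta|^2/4\}\,W(e^{-\bar\mu s}\zeta)\ .
\end{equation}
It leaves invariant the Gibbs state $\rho_\beta$ with characteristic functional $e^{-\nu|\zeta|^2/4}$. Let $U_z(X):=D_zXD_z^*$, where $D_z=e^{zb^*-\bar zb}$. By (\ref{free}) we have $\Lambda_sU_z=U_{e^{-\mu s}z}\Lambda_s$. Differentiating at $z=0$, we get for smooth $X$
\begin{equation}\label{intertw}
\Lambda_s[b^*,X]=e^{-\mu s}[b^*,\Lambda_sX]\ ,\qquad\Lambda_s[b,X]=e^{-\bar\mu s}[b,\Lambda_sX]\ .
\end{equation}
If $V(t)$ and $h(t)$ are scalars, the substitution of $b+z(t)$ for $b$ in (\ref{Gen}) shows that
\begin{equation}\label{scalar}
T_{t,0}=U_{z(t)}\Lambda_t\ ,\qquad\text{where}\quad\dot z=-\mu z-iV\ ,\quad z(0)=0\ .
\end{equation}

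\begin{lemma}\label{L-free}
Let $\rho$ and $\rho'$ be density matrices on $\cH_\cC\otimes\cH_\cR$ with $\Tr_\cC\rho=\Tr_\cC\rho'$. Then
\begin{equation}\label{free-fid}
F(\Lambda_s\rho,\Lambda_s\rho')\geq1-\frac{2e^{-\gamma s}}g\big(N(\rho)+N(\rho')\big)\ ,\qquad g:=1+\frac{\nu-1}2(1-e^{-\gamma s})\ .
\end{equation}
\end{lemma}

\begin{proof}
We use the known factorisation of $\Lambda_s$ into an attenuator and an amplifier \cite{CGH}. Let $\theta=e^{-\gamma s}/g$. These two channels are given in the Heisenberg picture by
\[
W(\zeta)\mapsto e^{-(1-\theta)|\zeta|^2/4}\,W(\sqrt\theta\,e^{i\epsilon s}\zeta)\qquad\text{and}\qquad
W(\zeta)\mapsto e^{-(g-1)|\zeta|^2/4}\,W(\sqrt g\,\zeta)\ .
\]
Since $g-1+g(1-\theta)=\nu(1-e^{-\gamma s})$, the attenuator followed by the amplifier is $\Lambda_s$. By monotonicity of $F$, it suffices to bound $F(r,r')$ from below, where $r$ and $r'$ are the attenuated states.

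These states have a common marginal $r_\cR$, and $N(r)=\theta N(\rho)$. The operator $r_0=\langle0|r|0\rangle$ on $\cH_\cR$ satisfies $0\leq r_0\leq r_\cR$. Therefore
\[
F(r,\vac\otimes r_\cR)=F(r_0,r_\cR)=\Tr\big(r_0^{1/2}r_\cR r_0^{1/2}\big)^{1/2}\geq\Tr r_0\geq1-\theta N(\rho)\ .
\]
The same holds for $r'$. As $\sqrt{1-F}$ is a metric,
\[
1-F(r,r')\leq\theta\big(\sqrt{N(\rho)}+\sqrt{N(\rho')}\big)^2\leq2\theta\big(N(\rho)+N(\rho')\big)\ .\qedhere
\]
\end{proof}

\section{Irreversible Dynamics: The Fidelity Inequality}\label{S-fid}

Let $r$ be a density matrix on $\cH_\cC\otimes\cH_\cR$. We say that an operator $Y$ is \textit{$w$-dominated by $r$} if
\[
|\langle\varphi,Y\chi\rangle|^2\leq w^2\langle\varphi,r\varphi\rangle\langle\chi,r\chi\rangle\qquad\text{for all vectors }\varphi,\chi\ .
\]
If $r=xx^*$, the form $(x^*\varphi,x^*\chi)\mapsto\langle\varphi,Y\chi\rangle$ is then well defined and bounded by $w$. Hence
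\begin{equation}\label{factor}
Y=xKx^*\qquad\text{with}\quad\|K\|\leq w\ .
\end{equation}
After the partial trace over the atoms, the interaction is described by such an operator $Y$. The next lemma is the key step. It shows that the loss of fidelity caused by $Y$ is linear in a quantity in which the gain from the dissipation is quadratic.

\begin{lemma}\label{L-key}
Let $r$ and $r'$ be smooth density matrices with $r'=QrQ$, where $Q$ is positive, bounded and boundedly invertible. Let $Y$ and $Y'$ be smooth and $w$-dominated by $r$ and $r'$ respectively. Put
\[
G=\tfrac12L_0r-i[b^*,Y]-i[b,Y^*]\ ,\qquad G'=\tfrac12L_0r'-i[b^*,Y']-i[b,Y'^*]\ .
\]
Then
\begin{equation}\label{key}
\Tr(QG)+\Tr(Q^{-1}G')\geq-\frac{8w^2}{\sigma_-+\sigma_+}\,\Tr(Qr)\ .
\end{equation}
\end{lemma}

\begin{proof}
Put $x=r^{1/2}$ and $y=Qx$, so that $r=xx^*$ and $r'=yy^*$. Because both states are smooth, $\hat Nx$ and $\hat Ny$ are Hilbert--Schmidt. This justifies all the manipulations below, and no regularity of $Q$ is needed. We write $\langle A,B\rangle=\Tr A^*B$ and define
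\[
f:=\Tr(Qr)=\|Q^{1/2}x\|_2^2=\|Q^{-1/2}y\|_2^2\ ,\qquad
\Delta_a:=Q^{1/2}ax-Q^{-1/2}ay\quad(a=b,b^*)\ .
\]
Let $m=\min\{\|\Delta_b\|_2,\|\Delta_{b^*}\|_2\}$.

The free Hamiltonian does not contribute to (\ref{key}), since
\[
-i\Tr\big(Q[\hat N,r]\big)-i\Tr\big(Q^{-1}[\hat N,r']\big)=2\Im\langle y,\hat Nx\rangle+2\Im\langle x,\hat Ny\rangle=0\ .
\]
For the dissipators we have
\begin{align*}
\Tr\big(Q\cD_a(r)\big)&=\|Q^{1/2}ax\|_2^2-\Re\langle ay,ax\rangle\ ,\\
\Tr\big(Q^{-1}\cD_a(r')\big)&=\|Q^{-1/2}ay\|_2^2-\Re\langle ax,ay\rangle\ .
\end{align*}
The sum of these two lines is $\|\Delta_a\|_2^2$. Consequently,
\begin{equation}\label{gain}
\Tr(QL_0r)+\Tr(Q^{-1}L_0r')=\sigma_-\|\Delta_b\|_2^2+\sigma_+\|\Delta_{b^*}\|_2^2\geq(\sigma_-+\sigma_+)m^2\ .
\end{equation}

Next, for any bounded $K$,
\[
\Tr\big(Q[a^*,xKx^*]\big)=\langle ay,xK\rangle-\langle Qax,xK\rangle=-\langle\Delta_a,Q^{1/2}xK\rangle\ .
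\]
By (\ref{factor}) we may apply this to $Y$ with $a=b$, and to $Y^*$ with $a=b^*$. This gives
\[
\big|\Tr\big(Q[b^*,Y]\big)\big|\leq w\sqrt f\,\|\Delta_b\|_2\ ,\qquad
\big|\Tr\big(Q[b,Y^*]\big)\big|\leq w\sqrt f\,\|\Delta_{b^*}\|_2\ .
\]
The two left-hand sides are equal, because $[b,Y^*]=-[b^*,Y]^*$. So each of them is at most $w\sqrt f\,m$. The exchange of $(x,Q)$ with $(y,Q^{-1})$ only changes the sign of $\Delta_a$, and therefore the two terms containing $Y'$ obey the same bound. Together with (\ref{gain}) this yields
\[
\Tr(QG)+\Tr(Q^{-1}G')\geq\tfrac12(\sigma_-+\sigma_+)m^2-4w\sqrt f\,m\ .
\]
Minimising over $m$, we obtain (\ref{key}).
\end{proof}

\begin{proof}[Proof (of Theorem \ref{T-fid})]
Both sides of (\ref{fid}) are continuous in the initial states. By (\ref{trunc}) we may assume that these are smooth. We may also replace them by $(1-\delta)\varrho(0)+\delta\varrho'(0)$ and $\delta\varrho(0)+(1-\delta)\varrho'(0)$, where $0<\delta<1/2$. After this replacement, $\delta\varrho(u)\leq\varrho'(u)\leq\delta^{-1}\varrho(u)$ for all $u\geq0$.

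Fix $t>0$. For $0\leq u\leq t$ put $s=(t-u)/2$ and
\[
r(u)=\Lambda_s\rho(u)\ ,\qquad r'(u)=\Lambda_s\rho'(u)\ ,\qquad f(u)=F\big(r(u),r'(u)\big)\ .
\]
Then $f(t)$ and $f(0)$ are the two fidelities in (\ref{fid}).

The operator $X(u)=\Tr_\cA(V(u)\varrho(u))$ is smooth, by the polarisation identity $4V\varrho=\sum_{k=0}^3i^k(V+i^k)\varrho(V+i^k)^*$. The partial trace of the evolution equation removes $h$ and gives
\[
\dot\rho=L_0\rho-i[b^*,X]-i[b,X^*]\ .
\]
By Lemma \ref{L-prop}, smooth operators belong to the domain of the generator of $\Lambda_s$, and $\|L_0\rho(u)\|_1$ and $\|\dot\rho(u)\|_1$ are bounded on $[0,t]$. Hence $r$ is Lipschitz in trace norm, and $\dot r=\Lambda_s(\dot\rho-\frac12L_0\rho)$ except at finitely many points. By (\ref{intertw}),
\begin{equation}\label{rdot}
\dot r=\tfrac12L_0r-i[b^*,Y]-i[b,Y^*]\ ,\qquad Y:=e^{-\mu s}\Lambda_sX\ .
\end{equation}
Since $\Lambda_s$ acts on the cavity alone,
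\[
\langle\varphi,Y\chi\rangle=e^{-\mu s}\Tr\big((\Lambda_s\varrho(u))\,|\chi\rangle\langle\varphi|\otimes V(u)\big)\ ,\qquad\varphi,\chi\in\cH_\cC\otimes\cH_\cR\ .
\]
The Cauchy--Schwarz inequality for the state $\Lambda_s\varrho(u)$ now shows that $Y$ is $w$-dominated by $r$, with $w=ve^{-\gamma s/2}$. All of this also holds for the primed quantities.

We have $\delta r\leq r'\leq\delta^{-1}r$. By Lemma \ref{L-var}, $f$ is the pointwise minimum of the functions
\[
f_Q(u)=\tfrac12\Tr\big(Qr(u)\big)+\tfrac12\Tr\big(Q^{-1}r'(u)\big)\ ,\qquad\delta^{1/2}\leq Q\leq\delta^{-1/2}\ .
\]
These have a common Lipschitz constant, so $f$ is Lipschitz. For almost every $u\in(0,t)$, the functions $f$, $r$ and $r'$ are all differentiable at $u$. For such a $u$, let $Q$ be the minimiser given by Lemma \ref{L-var}. The function $f_Q-f$ is non-negative and vanishes at $u$, so its derivative vanishes there. By (\ref{rdot}) and Lemma \ref{L-key},
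\[
\dot f(u)=\dot f_Q(u)\geq-\frac{4v^2e^{-\gamma(t-u)/2}}{\sigma_-+\sigma_+}\,f(u)=-\frac{\kappa\gamma}2\,e^{-\gamma(t-u)/2}f(u)\ .
\]
Integration over $[0,t]$ gives (\ref{fid}).

To see that $\kappa$ is optimal, take $\cH_\cA=\mathbb C^2$, $\cH_\cR=\mathbb C$, $h=0$ and $V(t)=ive^{-i\epsilon t}\sigma^z$. Let the two initial states be the products of $\rho_\beta$ with the two eigenstates of $\sigma^z$. The fidelity on the right of (\ref{fid}) is then equal to $1$. By (\ref{scalar}) the cavity states are $U_{\pm z(t)}\rho_\beta$, with $|z(t)|\to2v/\gamma$. In these states the field quadrature in the direction of $z(t)$ has Gaussian distributions with means $\pm\sqrt2|z(t)|$ and variance $\nu/2$. The classical fidelity of these distributions is $\exp(-2|z(t)|^2/\nu)$. It bounds $F(\rho(t),\rho'(t))$ from above, and it tends to $e^{-\kappa}$.
\end{proof}

\section{Loss of Memory and the Limiting State}\label{S-lim}

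Two probability measures that are not mutually singular have a common part, which cancels in their difference. Two density matrices with positive fidelity need not have one. The following lemma replaces this cancellation and keeps the photon number under control.

\begin{lemma}\label{L-cancel}
Let $\rho$ and $\rho'$ be smooth density matrices with $F(\rho,\rho')\geq2u$, where $0<u\leq1/4$. There are smooth density matrices $\tilde\rho$, $\tilde\rho'$ and a number $0<m\leq1-2u^2$ such that
\[
\rho-\rho'=m(\tilde\rho-\tilde\rho')\ ,\qquad N(\tilde\rho)+N(\tilde\rho')\leq3\big(N(\rho)+N(\rho')\big)\ .
\]
\end{lemma}

\begin{proof}
Choose purifications $\psi$ and $\psi'$ with $\langle\psi,\psi'\rangle=F:=F(\rho,\rho')$. The vectors $\chi=\psi-u\psi'$ and $\chi'=\psi'-u\psi$ lie in the domain of every power of $\hat N$. They satisfy
\[
|\chi\rangle\langle\chi|-|\chi'\rangle\langle\chi'|=(1-u^2)\big(|\psi\rangle\langle\psi|-|\psi'\rangle\langle\psi'|\big)\ ,
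\]
and both have squared norm $q=1+u^2-2uF\in[(1-u)^2,1-3u^2]$. Let $\tilde\rho$ and $\tilde\rho'$ be the reduced states of $\chi/\sqrt q$ and $\chi'/\sqrt q$. The required identity holds with $m=q/(1-u^2)\leq1-2u^2$. Moreover,
\[
\|\hat N^{1/2}\chi\|^2+\|\hat N^{1/2}\chi'\|^2\leq(1+u)^2\big(N(\rho)+N(\rho')\big)\ ,
\]
and $(1+u)^2/q\leq25/9<3$.
\end{proof}

Fix a number $n$ of atoms, and put $\cH_{(k)}=\cH_\cC\otimes\fh_{k+1}\otimes\dots\otimes\fh_n$ for $k\leq n$. For $k\leq l\leq n$, let $\Phi_{l,k}$ be the channel from $\cH_{(k)}$ to $\cH_{(l)}$ which applies $T_{t_l,t_k}$ and then traces out the atoms $k+1,\dots,l$. It does not act on the later atoms, so
\begin{equation}\label{marg}
\Tr_\cC X=0\quad\Longrightarrow\quad\Tr_\cC\Phi_{l,k}X=0\ .
\end{equation}
We call a pair $(\varrho,\varrho')$ of smooth density matrices on $\cH_{(k)}$ \textit{admissible} if
\[
\Tr_\cC\varrho=\Tr_\cC\varrho'\qquad\text{and}\qquad N(\varrho)+N(\varrho')\leq9N_*\ .
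\]

\begin{lemma}\label{L-block}
Let $(\varrho,\varrho')$ be admissible on $\cH_{(k)}$, and let $t_l-t_k\geq\tau_*$. Then $\Phi_{l,k}(\varrho-\varrho')=m(\tilde\varrho-\tilde\varrho')$, where $(\tilde\varrho,\tilde\varrho')$ is admissible on $\cH_{(l)}$ and $0<m\leq1-e^{-2\kappa}/8$.
\end{lemma}

\begin{proof}
Let $\cA$ consist of the atoms $k+1,\dots,l$, and $\cR$ of the atoms $l+1,\dots,n$. Put $s=(t_l-t_k)/2$. By (\ref{const2}), $e^{-\gamma s}\leq1/(72(2+\kappa))$, so the number $g$ in (\ref{free-fid}) is at least $\nu/4$. The states $\Tr_\cA\varrho$ and $\Tr_\cA\varrho'$ have the same marginal on $\cR$. Theorem \ref{T-fid} and Lemma \ref{L-free} give
\[
F(\Phi_{l,k}\varrho,\Phi_{l,k}\varrho')\geq e^{-\kappa}\Big(1-\frac{72N_*}\nu\,e^{-\gamma s}\Big)\geq\frac{e^{-\kappa}}2\ .
\]
By (\ref{Lyap}), the sum of the two photon numbers at time $t_l$ is at most $9N_*e^{-\gamma s}+2N_*\leq3N_*$. We apply Lemma \ref{L-cancel} with $u=e^{-\kappa}/4$. The new pair has total photon number at most $9N_*$. Its marginals on $\cR$ agree by (\ref{marg}), since $m>0$.
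\end{proof}

\begin{proof}[Proof (of Theorem \ref{T-forget})]
Suppose first that the initial states are smooth. Fix $t$, and take $n$ with $t_n\geq t$. Put
\[
\bar t=\frac2\gamma\ln\frac{N_0}{N_*}\ ,\qquad x=\frac{t-\bar t}{\tau+\tau_*}\ ,\qquad\delta=\frac{e^{-2\kappa}}8\ .
\]
The right-hand side of (\ref{forget}) equals $3e^{-\delta x}$. For $x<1$ it exceeds $2$, so we may assume that $x\geq1$.

Let $k_0$ be the first index with $t_{k_0}\geq\bar t$, and let $k_{j+1}$ be the first index with $t_{k_{j+1}}\geq t_{k_j}+\tau_*$. Then $t_{k_j}\leq\bar t+(j+1)(\tau+\tau_*)$. In particular, $t_{k_j}\leq t$ for $j=\lfloor x\rfloor-1$. By (\ref{Lyap}) and (\ref{marg}), the images of $\varrho^{(n)}$ and $\varrho'^{(n)}$ under $\Phi_{k_0,0}$ form an admissible pair. We apply Lemma \ref{L-block} $j$ times. The remaining evolution and the partial trace do not increase the trace norm, so
\[
\|\rho_\cC(t)-\rho'_\cC(t)\|_1\leq2(1-\delta)^j\leq2e^{-\delta(x-2)}\leq3e^{-\delta x}\ .
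\]

For general initial states we apply this bound to $\cK_M\varrho$ and $\cK_M\varrho'$, which still have the same beam state. By (\ref{trunc}), the truncation changes the cavity states by an amount that vanishes as $M\to\infty$, uniformly in $t$. Both assertions follow.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{T-limit})]
Evolve an initial state with beam state $\tilde\omega$ up to time $m\tau$, discard the first $m$ atoms and renumber the others. The result is again an initial state in the sense of Section \ref{S-model}. Its beam state is $S^m\tilde\omega$, and its cavity state at time $t$ is $\rho_\cC(m\tau+t)$. We call it the \textit{restarted} state. It is in general correlated, even if the original state was a product of a cavity state and a beam state.

(a) Let $\rho^0(t)$ be the cavity state for the initial state $\vac\otimes\omega$. Its restarted states have beam state $\omega$ and, by (\ref{Lyap}), photon number at most $N_*$. For $\varrho$ and $N_0$ as in (a), Theorem \ref{T-forget} therefore gives
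\begin{equation}\label{Cauchy}
\|\rho_\cC(t)-\rho^0(m\tau+t)\|_1\leq3\,(N_0/N_*)^{2\Gamma/\gamma}e^{-\Gamma t}\ ,\qquad m\geq0\ .
\end{equation}
Taking $\rho_\cC=\rho^0$ and replacing $t$ by $n\tau+t$, we see that $\rho^0(n\tau+t)$ is a Cauchy sequence, uniformly in $t\geq0$. Its limit $\rho_\omega(t)$ is continuous and $\tau$-periodic, and $N(\rho_\omega(t))\leq N_*$ by lower semicontinuity. Letting $m\to\infty$ in (\ref{Cauchy}) gives the bound in (a). For arbitrary $\varrho$, (\ref{limit}) follows because $\|\rho_\cC(t)-\rho^0(t)\|_1\to0$ by Theorem \ref{T-forget}.

(b) By (\ref{trunc}) we may assume that $N(\varrho)<\infty$. Fix $n$ and write $t=m\tau+u$ with $n\tau\leq u<(n+1)\tau$. For large $m$, the restarted state has photon number at most $2N_*$. We compare its evolution up to time $u$ first with that of $\vac\otimes S^m\tilde\omega$, then with $\rho^0(u)$, and finally with $\rho_\omega(u)=\rho_\omega(t)$. Since $2\Gamma/\gamma<1$, we obtain
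\[
\|\rho_\cC(t)-\rho_\omega(t)\|_1\leq6e^{-\Gamma n\tau}+\|(S^m\tilde\omega)^{(n+1)}-\omega^{(n+1)}\|_1+3e^{-\Gamma n\tau}\ .
\]
Let $m\to\infty$, and then $n\to\infty$.

(c) For a product beam and the initial state $\rho_\cC\otimes\omega$ we have $\rho_\cC(n\tau)=\cL^n\rho_\cC$. By (a), this converges to $\rho_\omega(0)$ for every $\rho_\cC$. Since $\cL$ is continuous, $\rho_\omega(0)$ is its only invariant density matrix.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{T-rigid})]
Let $t\leq n\tau$. The blocks $\langle\xi|\varrho^{(n)}|\xi\rangle$, $\xi\in\{0,1\}^n$, in the joint eigenbasis of the $\eta_k$ evolve separately, with the scalar coupling $V(u)=\lambda\xi(u)$. By (\ref{scalar}),
\begin{equation}\label{blocks}
\rho_\cC(t)=\sum_\xi U_{z_\xi(t)}\big(\langle\xi|\Lambda_t\varrho^{(n)}|\xi\rangle\big)\ ,\qquad
z_\xi(t)=-i\lambda\int_0^te^{-\mu(t-u)}\xi(u)\,du\ .
\end{equation}
For the initial state $\rho_\beta\otimes\omega$, the characteristic functional of $\rho_\cC(t)$ is therefore
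\begin{equation}\label{funct-t}
e^{-\nu|\zeta|^2/4}\ \mathbb E\,e^{i\sqrt2\Re(\bar\zeta z_\xi(t))}\ .
\end{equation}
By stationarity, $z_\xi(m\tau+t)$ has the law of the integral (\ref{Zt}) restricted to $u\geq-m\tau$. Letting $m\to\infty$ proves (\ref{functional}).

Formula (\ref{blocks}) expresses $\rho_\cC(t)$ as the image of $\Lambda_t\varrho^{(n)}$ under a channel. For two initial states with the same beam state, Lemma \ref{L-free} and (\ref{FvdG}) thus give
\[
\|\rho_\cC(t)-\rho'_\cC(t)\|_1\leq4\big(N(\varrho)+N(\varrho')\big)^{1/2}e^{-\gamma t/2}\ .
\]
We take for $\varrho'$ the restarted states of $\vac\otimes\omega$ and obtain (\ref{rigid-rate}) in the limit.

For the initial state $U_1(\rho_\beta)\otimes\omega$, the functional (\ref{funct-t}) is multiplied by $\exp\{i\sqrt2\Re(\bar\zeta e^{-\mu t})\}$. Since $|z_\xi(t)|\leq2|\lambda|/\gamma$, there is $\zeta_0\in(0,1)$ such that (\ref{funct-t}) has modulus at least $1/2$ for $|\zeta|=\zeta_0$ and all $t$. Testing with $W(\zeta_0e^{-i\epsilon t})$, we find that the trace-norm distance between the two cavity states is at least $\sin(\zeta_0e^{-\gamma t/2}/\sqrt2)$. They cannot both approach $\rho_\omega(t)$ at a rate above $\gamma/2$.

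Finally, let the $\xi_k$ be independent. By (\ref{functional}), $N(\rho_\omega(t))=\sigma_+/\gamma+\mathbb E|Z_t|^2$. The mean $\mathbb EZ_t=-i\lambda p/\mu$ is constant, while for $0\leq t\leq\tau$
\[
\Var Z_t:=\mathbb E|Z_t-\mathbb EZ_t|^2=e^{-\gamma t}\Var Z_0+p(1-p)\frac{\lambda^2}{|\mu|^2}|1-e^{-\mu t}|^2\ .
\]
For $0<p<1$, the case $t=\tau$ shows that $\Var Z_0=\Var Z_\tau>0$. The right derivative of $N(\rho_\omega(t))$ at $t=0$ is then $-\gamma\Var Z_0\neq0$.
\end{proof}

\section{Escape and Slow Relaxation}\label{S-opt}

\subsection{Dominating environmental pumping}

\begin{proof}[Proof (of Theorem \ref{T-opt}(a))]
We may take $v>0$ and, by (\ref{trunc}), a smooth initial state. Choose $\theta>0$ and $q>1$ with $q\sigma_-<\sigma_+-\theta$. In (\ref{current}) we have $|j_n|\leq\theta(n+1)p_n+v^2p_{n+1}/\theta$. Hence
\[
J_n\geq\beta_np_n-\delta_np_{n+1}\ ,\qquad\beta_n:=(\sigma_+-\theta)(n+1)\ ,\quad\delta_n:=\sigma_-(n+1)+v^2/\theta\ .
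\]
Put $d_0=1$ and $d_{n+1}=q\delta_nd_n/\beta_{n+1}$. These positive numbers decay geometrically, so $f_n=\sum_{k\geq n}d_k$ is a bounded sequence. We have
\[
\frac d{dt}\sum_nf_np_n=-\sum_nd_nJ_n\leq-\Big(1-\frac1q\Big)\sum_nd_n\beta_np_n\ .
\]
It follows that $\int_0^\infty p_n(t)\,dt<\infty$ for every $n$. By (\ref{current}), $\dot p_n$ is bounded in time, so $p_n(t)\to0$.
\end{proof}

\subsection{A beam that stores one bit}

In this subsection $\sigma_+=0$. We build an exactly soluble beam in which each atom absorbs the field, and then re-emits it with the sign that it has detected. The use of two opposite coherent states as a long-lived bit is familiar from cat qubits, where they are stabilised by two-photon dissipation; see \cite{LR} for a rigorous result.

For real $\alpha$ let $\Omega_\alpha=D_\alpha|0\rangle$, and let $\pi_\alpha$ be the projection on this coherent vector. Let $e_0,e_1$ be the standard basis of $\mathbb C^2$, and put $\phi_\vartheta=\cos\vartheta\,e_0+\sin\vartheta\,e_1$.

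\begin{lemma}\label{L-read}
Let $\epsilon=0$ and $h=0$. Fix $x\in(0,1)$ and put $\alpha_0=2vx/\gamma$. There are $s_1>0$, $\vartheta_1\in(0,\pi/4)$ and a continuous coupling $V(t)$ on $[0,s_1]$ with $\|V(t)\|=v$, under which the pure states $\Omega_{\pm\alpha_0}\otimes e_0$ evolve into the pure states $|0\rangle\otimes\phi_{\pm\vartheta_1}$. As $v\to\infty$,
\begin{equation}\label{read}
s_1\to\frac2\gamma\ln(1+x)\ ,\qquad-\frac{\ln\cos2\vartheta_1}{2\kappa}\to x-\ln(1+x)\ .
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq\vartheta<\pi/4$ put $w=\tan\vartheta$ and $B=|e_0\rangle\langle e_1|+w^2|e_1\rangle\langle e_0|$. Then $\|B\|=1$, and
\[
B\phi_\vartheta=w\phi_\vartheta\ ,\qquad B^*\phi_\vartheta=w\phi_\vartheta+(1-w^2)\,\partial_\vartheta\phi_\vartheta\ .
\]
Take $V=-ivB$, so that $-iH=v(bB^*-b^*B)$. Since $b\Omega_\alpha=\alpha\Omega_\alpha$ and $\partial_\alpha\Omega_\alpha=(b^*-\alpha)\Omega_\alpha$, we find
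\[
-iH\,\Omega_\alpha\otimes\phi_\vartheta=\big(-vw\,\partial_\alpha+v\alpha(1-w^2)\,\partial_\vartheta\big)\,\Omega_\alpha\otimes\phi_\vartheta\ ,\qquad
\cD_b(\pi_\alpha)=-\frac\alpha2\,\partial_\alpha\pi_\alpha\ .
\]
Let $\alpha(t)$ and $\vartheta(t)$ solve
\begin{equation}\label{ODE}
\dot\alpha=-\frac\gamma2\alpha-vw\ ,\qquad\dot\vartheta=v\alpha(1-w^2)\ ,\qquad\alpha(0)=\alpha_0\ ,\quad\vartheta(0)=0\ ,
\end{equation}
and define $V(t)$ by $\vartheta=\vartheta(t)$. Then the projection on $\Omega_{\alpha(t)}\otimes\phi_{\vartheta(t)}$ solves the evolution equation. Conjugation by $(-1)^{\hat N}\otimes\operatorname{diag}(1,-1)$ commutes with $L(t)$. Hence the projection on $\Omega_{-\alpha(t)}\otimes\phi_{-\vartheta(t)}$ solves the same equation.

As long as $\alpha>0$, the angle $\vartheta$ increases strictly and stays below $\pi/4$. So $\alpha$ decreases and reaches zero at a finite time $s_1$. Put $\vartheta_1=\vartheta(s_1)$. In terms of $y=\gamma\alpha/(2v)$, the system (\ref{ODE}) reads
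\[
\dot y=-\frac\gamma2(y+w)\ ,\qquad\dot w=\frac{\gamma\kappa}4\,y\,(1-w^4)\ ,
\]
and it gives $\frac d{dt}\ln\cos2\vartheta=-\gamma\kappa yw$. Regarding $w$ as a function of $y\in[0,x]$, we obtain
\begin{equation}\label{integrals}
s_1=\frac2\gamma\int_0^x\frac{dy}{y+w}\ ,\qquad-\ln\cos2\vartheta_1=2\kappa\int_0^x\frac{yw\,dy}{y+w}\ .
\end{equation}
Since $y+w\leq2$, we have $-dw/dy\geq\kappa y(1-w)/4$, and therefore
\[
1>w(y)\geq1-e^{-\kappa(x^2-y^2)/8}\ .
\]
Thus $w(y)\to1$ on $[0,x)$ as $\kappa\to\infty$, and $y+w(y)$ is bounded away from zero uniformly in $\kappa\geq1$. Dominated convergence in (\ref{integrals}) proves (\ref{read}).
\end{proof}

\begin{proof}[Proof (of Theorem \ref{T-opt}(b))]
Choose $x\in(0,x_\tau)$ with $4(x-\ln(1+x))>c$, and put $s_2=-\frac2\gamma\ln(1-x)$. By (\ref{read}), $s_1+s_2$ tends to $\frac4\gamma\operatorname{artanh}x<\tau$. So $s_1+s_2<\tau$ for large $v$.

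Let every atom enter in the state $e_0$, and let $h=0$. On $[0,\tau)$ put $V(t)=e^{-i\epsilon t}\tilde V(t)$. In the frame rotating with $\epsilon\hat N$ the model then has frequency zero and coupling $\tilde V$. We take $\tilde V$ from Lemma \ref{L-read} on $[0,s_1)$, and
\[
\tilde V=0\quad\text{on }[s_1,\tau-s_2)\ ,\qquad\tilde V=ive^{i\epsilon\tau}\sigma^x\quad\text{on }[\tau-s_2,\tau)\ .
\]

If the cavity starts in $\pi_{\pm\alpha_0}$, the state at time $\tau-s_2$ is $|0\rangle\otimes\phi_{\pm\vartheta_1}$. The expectation of $\sigma^x$ in it is $\pm\sin2\vartheta_1$. On the last interval $\sigma^x$ is conserved. By (\ref{scalar}), its eigenvalues $+1$ and $-1$ drive the vacuum to $\pi_{\alpha_0}$ and $\pi_{-\alpha_0}$ respectively, in the original frame. Hence
\[
\cL(\pi_{\pm\alpha_0})=\frac{1+\sin2\vartheta_1}2\,\pi_{\pm\alpha_0}+\frac{1-\sin2\vartheta_1}2\,\pi_{\mp\alpha_0}\ ,
\]
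and consequently
\[
\|\cL^n(\pi_{\alpha_0}-\pi_{-\alpha_0})\|_1=2\big(1-e^{-4\alpha_0^2}\big)^{1/2}\,(1-\cos^22\vartheta_1)^{n/2}\ .
\]
For large $v$ the prefactor is at least $1$, and (\ref{read}) gives $\cos^22\vartheta_1\leq e^{-c\kappa}\leq1/2$. Since $\sqrt{1-z}\geq e^{-z}$ on $[0,1/2]$, we obtain (\ref{slow}). The initial photon number is $\alpha_0^2=\kappa x^2/2\leq N_*$.
\end{proof}

\section{Concluding Remarks}\label{S-CR}

The existence and uniqueness of the limiting regime do not depend on the solubility of the model of \cite{NVZ}. The rate of approach does. For rigid atoms it is $\gamma/2$ at every coupling strength, whereas atoms that respond to the field can make it exponentially small in $v^2$.

The main question that we leave open is the exact constant in this exponent, which lies between $4(1-\ln2)$ and $2$ by Remark \ref{R-gap}. Theorem \ref{T-fid} gives a sharp limit on how well atoms can write information into the cavity. Our argument does not use the further loss that occurs while the next atom reads it, and this loss is visible in Lemma \ref{L-read}. Our example is at zero temperature and has a time-dependent coupling. We do not claim that $\Gamma$ has the correct order for a particular interaction such as that of Jaynes and Cummings.

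Three other problems are not treated here. The first is to decide which beams produce a limiting state on the critical line $\sigma_+=\sigma_->0$. The second is to allow overlapping passage times. A group of atoms that enter and leave together can be regarded as one atom, but Lemma \ref{L-block} needs moments at which no atom is halfway through the cavity. The third is the entropy production of the open cavity, which was asked for in \cite{NVZ}.

\appendix
\section{Propagator and Fidelity}

\noindent\textbf{A.1 Construction of the Propagator.}
We prove Lemma \ref{L-prop} by the usual cut-off argument. Let $L_M(t)$ be obtained from (\ref{Ham}) and (\ref{Gen}) by replacing $b$ with $bP_M$ everywhere. It is a bounded Kossakowski--Lindblad generator, so its propagator $T^M_{t,s}$ consists of channels.

Put $m_k(\varrho)=\Tr((\hat N+1)^k\varrho)$. The computation that gives (\ref{current}) applies to $L_M$ for $n<M$, and $J_n=0$ for $n\geq M$. In particular, $|J_n|\leq C(n+1)(p_n+p_{n+1})$. Along the cut-off evolution of a smooth density matrix we therefore have
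\begin{equation}\label{moments}
\dot m_k=\sum_{n<M}\big((n+2)^k-(n+1)^k\big)J_n\leq C_km_k\ ,
\end{equation}
with $C_k$ independent of $M$.

The operator $L(t)\varrho$ is a finite sum of terms $A\varrho B^*$, where $A(\hat N+1)^{-1}$ and $B(\hat N+1)^{-1}$ are bounded, locally uniformly in $t$. The cut-off versions of $A$ and $B$ obey the same bounds, and they agree with $A$ and $B$ on the range of $P_{M-1}$. Since $\|(\hat N+1)(1-P_{M-1})\varrho^{1/2}\|_2\leq M^{-1}m_4(\varrho)^{1/2}$, it follows that
\begin{equation}\label{cutoff}
\|(L(t)-L_M(t))\varrho\|_1\leq CM^{-1}m_4(\varrho)\ .
\end{equation}
By Duhamel's formula, (\ref{moments}) and (\ref{cutoff}), the sequence $T^M_{t,s}\varrho$ is Cauchy, locally uniformly in time. Smooth operators are dense in the trace class. Hence the $T^M_{t,s}$ converge strongly to channels $T_{t,s}$. The composition rule, the strong continuity and the assertion about tensor factors pass to the limit.

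The moment bounds pass to the limit by Fatou's lemma. By (\ref{cutoff}), so does the integral form of the evolution equation, and its integrand is piecewise continuous. Finally, let $\varrho(t)$ be any solution with locally bounded moments. Duhamel's formula and (\ref{cutoff}) give $\|\varrho(t)-T^M_{t,s}\varrho(s)\|_1=O(M^{-1})$, which proves uniqueness. \qed

\medskip
\noindent\textbf{A.2 Fidelity.}
For positive trace-class operators on a separable Hilbert space,
\[
F(\rho,\rho')=\|\rho^{1/2}\rho'^{1/2}\|_1=\Tr(\rho^{1/2}\rho'\rho^{1/2})^{1/2}\ .
\]
This function is symmetric and trace-norm continuous. We use the following standard facts about density matrices \cite{Uh,Bu,FG}. The fidelity is the maximum of $|\langle\psi,\psi'\rangle|$ over all purifications in a common space. It does not decrease under a channel or a measurement, where the fidelity of two probability densities $p,p'$ is $\int\sqrt{pp'}$. The function $\sqrt{1-F}$ is a metric, and
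\begin{equation}\label{FvdG}
\|\rho-\rho'\|_1\leq2\sqrt{1-F^2}\leq2\sqrt{2(1-F)}\ .
\end{equation}
We also need Alberti's formula \cite{Al} in a case where the minimum is attained.

\begin{lemma}\label{L-var}
Let $r$ and $r'$ be density matrices. For every positive, bounded and boundedly invertible $Q$,
\begin{equation}\label{Alberti}
F(r,r')\leq\tfrac12\Tr(Qr)+\tfrac12\Tr(Q^{-1}r')\ .
\end{equation}
If $\delta r\leq r'\leq\delta^{-1}r$ for some $\delta\in(0,1)$, there is a $Q$ with $\delta^{1/2}\leq Q\leq\delta^{-1/2}$ such that $r'=QrQ$ and $\Tr(Qr)=\Tr(Q^{-1}r')=F(r,r')$.
\end{lemma}

\begin{proof}
The bound (\ref{Alberti}) follows from $\|r^{1/2}r'^{1/2}\|_1\leq\|r^{1/2}Q^{1/2}\|_2\|Q^{-1/2}r'^{1/2}\|_2$.

Under the second hypothesis, $r$ and $r'$ have the same kernel. We put $Q=1$ on it, and may then assume that $r$ is injective. The square root is operator monotone, so $R=(r^{1/2}r'r^{1/2})^{1/2}$ satisfies $\delta^{1/2}r\leq R\leq\delta^{-1/2}r$. Hence $R=r^{1/2}Qr^{1/2}$ with $\delta^{1/2}\leq Q\leq\delta^{-1/2}$. Squaring gives $r^{1/2}(QrQ-r')r^{1/2}=0$, so $r'=QrQ$. Finally, $\Tr(Q^{-1}r')=\Tr(Qr)=\Tr R=F(r,r')$.
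\end{proof}

\end{document}
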